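\documentclass[oneside,english]{amsart}
\usepackage{geometry,amssymb,amsthm,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Concentration for min--max functions]{On concentration for min--max functions in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times n$ random matrix with independent entries, each supported on an interval of length one. Let $\cX$, $\cY$ be compact convex subsets of the Euclidean unit balls, and let $\psi$ be continuous and convex--concave. We show that
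$$
F(A)=\min_{x\in\cX}\max_{y\in\cY}\big(\langle Ax,y\rangle+\psi(x,y)\big)\quad\mbox{satisfies}\quad
\Prob\big\{|F(A)-\Med F(A)|\geq t\big\}\leq 2e^{-ct^2},
$$
where $c>0$ is universal. Thus Talagrand's inequality extends from convex functions to the values of convex programs with a random constraint matrix. The bound holds for exactly those unbounded laws for which convex concentration is dimension-free. For arbitrary subgaussian entries we obtain the optimal dimension-dependent bound, which contains a theorem of Huang and Tikhomirov as the case $n=1$. As an application, the value of the zero-sum game with an $n\times n$ matrix of random signs is $O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of concentration of measure \cite{Ledoux,BLM} revolves around one problem. Given a random vector $X$ with independent coordinates and a class of functions $\mathcal F$, one wants to bound
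\begin{equation}\label{eq:problem}
\sup_{F\in\mathcal F}\Prob\big\{|F(X)-\Med F(X)|\geq t\big\},\qquad t>0.
\end{equation}
Suppose that $\mathcal F$ consists of all functions which are $1$-Lipschitz in the Euclidean norm and that the coordinates are i.i.d. Then a subgaussian bound free of the dimension holds if and only if the common law satisfies the quadratic transport inequality \cite{Gozlan}. This covers Gaussian variables and rules out every non-trivial discrete law.

\bigskip

Talagrand \cite{Tal88,Tal95} discovered that for {\it convex} $1$-Lipschitz functions it is enough that the coordinates be bounded. The laws for which the convex problem has a dimension-free subgaussian answer were later identified by Gozlan, Roberto, Samson, Shu and Tetali \cite{GRST,GRSST}. They are the laws with the following property, which forbids long gaps in the tails.

\begin{defi}\label{def:regular}
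Let $\mu$ be a law on $\R$, and let $U_\mu$ be the non-decreasing left-continuous map which sends the measure $\frac12e^{-|s|}ds$ to $\mu$. We call $\mu$ {\bf $D$-regular} if
$$
U_\mu(s+u)-U_\mu(s)\leq D\sqrt{1+u}\qquad\mbox{for all $s\in\R$ and $u\geq0$}.
$$
\end{defi}

Every law supported on an interval of length $D$ is $D$-regular, and Gaussian laws are regular. Write $\|\xi\|_{\psi_2}:=\inf\{K>0:\Exp e^{\xi^2/K^2}\leq2\}$. A $D$-regular variable satisfies $\|\xi-\Exp\xi\|_{\psi_2}\leq CD$, but a subgaussian variable need not be regular. For $N$ coordinates with $\psi_2$-norms at most $K$, Huang and Tikhomirov \cite{HT} found the optimal bound on \eqref{eq:problem} in the convex class: its exponent is of order $t^2/\big(K^2\log(2+K^2N/t^2)\big)$. Related estimates for unbounded variables appear in \cite{KZ,AK}.

\bigskip

A convex function is a maximum of affine functions, so these results apply to optimization problems with a random {\it objective}. When the {\it constraints} are random, duality produces a min--max value instead:
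\begin{equation}\label{eq:saddle}
F(A)=\min_{x\in\cX}\max_{y\in\cY}\big(\langle Ax,y\rangle+\psi(x,y)\big),\qquad A\in\R^{m\times n}.
\end{equation}
Here $\cX\subset B_2^n$ and $\cY\subset B_2^m$ are compact convex subsets of the Euclidean unit balls, and $\psi$ is continuous, convex in $x$ and concave in $y$. Up to scaling, this form covers the values of matrix games, the values of linear and conic programs with bounded primal and dual solutions, the margin of a linear classifier, and the distance from $A\cX$ to a convex body. The function $F$ need not be convex or concave even in a single entry. For instance, the game with matrix ${\rm diag}(a,1)$ has value $a_+/(1+a_+)$.

For Gaussian $A$, the value \eqref{eq:saddle} concentrates because it is Lipschitz. Together with Gordon's comparison theorem \cite{Gordon}, this fact underlies the precise analysis of random convex programs; see \cite{TOH}, and \cite{Alt} for feasibility problems. For other entries, min--max values have been studied by comparison with the Gaussian case \cite{OT,HS}, at the price of errors which grow with the dimension in our normalization. To our knowledge, no dimension-free bound was available even for matrices of random signs. The purpose of this note is to prove one.

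We use a single property of \eqref{eq:saddle}. By the minimax theorem, saddle points exist and form a compact convex set. Let $(x(A),y(A))$ be the one of least norm; it is a Borel function of $A$. If $\mathcal L_A(x,y)$ denotes the payoff in \eqref{eq:saddle}, then $F(A)\leq\mathcal L_A(x(B),y(A))$ and $F(B)\geq\mathcal L_B(x(B),y(A))$. Therefore
\begin{equation}\label{eq:key}
F(A)-F(B)\leq\big\langle(A-B)\,x(B),\,y(A)\big\rangle\qquad\mbox{for all }A,B\in\R^{m\times n}.
\end{equation}

\begin{defi}
We call $F:\R^{m\times n}\to\R$ a {\bf min--max function} if it satisfies \eqref{eq:key} for some Borel maps $x:\R^{m\times n}\to B_2^n$ and $y:\R^{m\times n}\to B_2^m$.
\end{defi}

Min--max functions are $1$-Lipschitz in the operator norm. Every convex $1$-Lipschitz function of one column is a min--max function: take for $x$ a coordinate vector and for $y$ a subgradient. So is every concave $1$-Lipschitz function of one row. The main result of the note is the following.

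\begin{theor}\label{th:main}
There are universal constants $C,c>0$ with the following property. Let $A$ be an $m\times n$ matrix with independent $D$-regular entries, and let $F$ be a min--max function. Then
$$
\Exp\exp\big(\theta(F(A)-\Exp F(A))\big)\leq\exp(CD^2\theta^2),\qquad\theta\in\R.
$$
In particular, $\Prob\{|F(A)-\Med F(A)|\geq t\}\leq2\exp(-ct^2/D^2)$ for all $t>0$.
\end{theor}

The entries may have different laws and arbitrary means. The case $n=1$ and the characterization in \cite{GRST,GRSST} show that the assumption cannot be weakened:

\begin{cor}
For a law $\mu$ on $\R$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is $D$-regular for some $D$.
\item Convex $1$-Lipschitz functions of i.i.d.\ variables with law $\mu$ have dimension-free subgaussian concentration.
\item Min--max functions of matrices with i.i.d.\ entries with law $\mu$ have dimension-free subgaussian concentration.
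\end{enumerate}
\end{cor}

The same proof gives an isoperimetric inequality in abstract product spaces.

\begin{theor}\label{th:sets}
Let $\Prob$ be a product probability measure on $\Omega=\prod_{i\leq m,\,j\leq n}\Omega_{ij}$, where the sets $\Omega_{ij}$ are finite. Let $S,T\subset\Omega$ and $t>0$. Assume that there are unit vectors $\alpha(\omega)\in\R^m_+$, $\omega\in S$, and $\beta(\omega')\in\R^n_+$, $\omega'\in T$, such that
$$
\sum_{i,j}\alpha_i(\omega)\,\beta_j(\omega')\,\ind_{\{\omega_{ij}\neq\omega'_{ij}\}}\geq t\qquad\mbox{for all }\omega\in S,\ \omega'\in T.
$$
Then $\Prob(S)\,\Prob(T)\leq\exp(-ct^2)$, where $c>0$ is universal.
\end{theor}

For $n=1$, this is Talagrand's convex distance inequality, up to the value of $c$. Marton's coupling \cite{Marton} also allows weights depending on both points, but as a {\it sum} of a unit vector determined by $\omega$ and a unit vector determined by $\omega'$. The weights in Theorem~\ref{th:sets} are {\it products}, and neither point alone determines where they are large.

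\medskip

Without regularity, we obtain the following dimension-dependent estimate.

\begin{theor}\label{th:subg}
There is a universal constant $c>0$ with the following property. Let $A=(a_{ij})$ be an $m\times n$ matrix with independent entries such that $\|a_{ij}-\Exp a_{ij}\|_{\psi_2}\leq K$. Then for every min--max function $F$,
$$
\Prob\big\{|F(A)-\Med F(A)|\geq t\big\}\leq2\exp\bigg(-\frac{c\,t^2}{K^2\log\big(2+\frac{K^2(m+n)}{t^2}\big)}\bigg),\qquad t>0.
$$
\end{theor}

For $n=1$ this recovers \cite[Theorem~1.3]{HT}. In general the logarithm involves $m+n$, and not the number $mn$ of random variables. The examples of \cite[Proposition~1.4]{HT}, placed in one column or one row, show that the exponent is optimal for all $t$ once $m+n$ exceeds a universal constant.

\medskip

As an application, let $\Delta_n$ be the simplex of probability vectors in $\R^n$, and put
$$
v(A):=\min_{x\in\Delta_n}\max_{y\in\Delta_m}\langle Ax,y\rangle,\qquad\kappa(A):=\min_{x\in\Delta_n}\|Ax\|_2.
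$$
Thus $v(A)$ is the value of the zero-sum game with matrix $A$. The number $\kappa(A)$ is the distance from the origin to the convex hull of the columns; when positive, it is the largest margin with which a hyperplane through the origin has all columns on one side. Random games were studied in \cite{Cover,FM}. For square Gaussian matrices, Cosson and Massouli\'e \cite{CM} proved that $v(A)$ has standard deviation $O(1/n)$, as numerical experiments had suggested. We obtain this order for all regular entries.

\begin{theor}\label{th:games}
Let $Q\geq1$ and $Q^{-1}\leq m/n\leq Q$. Let $A$ be an $m\times n$ matrix with independent $D$-regular entries of mean zero and variance one. Then for all $t>0$,
$$
\Prob\Big\{|v(A)-\Med v(A)|\geq\frac tn\Big\}+\Prob\Big\{|\kappa(A)-\Med\kappa(A)|\geq\frac t{\sqrt n}\Big\}\leq C\exp\big(-c\min(t^2,n)\big),
$$
where $C,c>0$ depend only on $D$ and $Q$. In particular, if $A$ is an $n\times n$ matrix of independent uniform signs, then $\Exp\,v(A)^2\leq C/n^2$.
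\end{theor}

The scale $1/n$ cannot be improved in this generality. Indeed, adding $s$ to all entries adds $s$ to $v(A)$, so in the Gaussian case $v(A)$ has an independent summand of variance $1/(mn)$.

\medskip

Finally, Theorem~\ref{th:main} needs both the convexity of the domain and the matrix structure of the payoff.

\begin{prop}\label{prop:example}
Let $a$ be uniform on $\{-1,1\}^m$. There is a function $G$ with $\Var G(a)\geq c\sqrt m$ which admits both of the following representations.
\begin{enumerate}
\item $G(a)$ has the form \eqref{eq:saddle}, where $a$ is the first column of $A$, the other columns vanish, $\psi$ is bilinear, $\cY=B_2^m$, and $\cX$ is a finite subset of the unit ball.
\item $G(a)=\min_x\max_y\big(\langle a,b(x,y)\rangle+\psi(x,y)\big)$, where $x,y$ range over compact convex sets, $b$ and $\psi$ are bilinear, and $\|b(x,y)\|_2\leq1$.
\end{enumerate}
\end{prop}

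\medskip

Section~\ref{sec:subg} deduces Theorem~\ref{th:subg} from the main result. Section~\ref{sec:games} contains the application to games and the example. Theorems~\ref{th:main} and~\ref{th:sets} are proved in Section~\ref{sec:main}, which does not depend on the two preceding sections. Throughout, $\|A\|$ is the operator norm, and $C,c>0$ may change from line to line.

\section{Proof of Theorem~\ref{th:subg}}\label{sec:subg}

We truncate the entries and show that the discarded part has small operator norm. By scaling, assume $K=1$. Put $N:=m+n$ and $\ell:=\log(2+N/t^2)$. We may assume that $t^2\geq C_1\ell$ for a large universal constant $C_1$, since otherwise the claim is trivial for small $c$. Considering separately the cases $t^2\leq\sqrt N$ and $t^2>\sqrt N$, we then get
\begin{equation}\label{eq:tlarge}
t^2\geq c\sqrt{C_1}\,\log N.
\end{equation}
Let $b:=C_2\sqrt\ell$, where $C_2$ is another large constant, and define
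$$
w_{ij}:=(a_{ij}-\Exp a_{ij})\,\ind_{\{|a_{ij}-\Exp a_{ij}|>b\}},\qquad W:=(w_{ij}-\Exp w_{ij}),\qquad B:=A-W.
$$
The entries of $B$ are independent and lie in intervals of length $2b$. By Theorem~\ref{th:main},
\begin{equation}\label{eq:bounded}
\Prob\big\{|F(B)-\Exp F(B)|\geq t/4\big\}\leq2\exp(-ct^2/b^2).
\end{equation}

Let $g_{ij}$ be standard Gaussian variables and $\delta_{ij}$ Bernoulli variables with mean $\delta:=4e^{-b^2/2}\leq1$, all independent. For $s\geq0$,
$$
\Prob\{|w_{ij}|>s\}\leq2e^{-\max(s,b)^2}\leq\frac\delta2\,e^{-s^2/2}\leq\Prob\{2\delta_{ij}|g_{ij}|>s\}.
$$
By symmetrization and the contraction principle \cite{LT}, for $q\geq1$,
$$
\big(\Exp\|W\|^q\big)^{1/q}\leq4\big(\Exp\|(\delta_{ij}g_{ij})\|^q\big)^{1/q}.
$$
Let $d$ be the largest number of ones in a row or column of $(\delta_{ij})$. Conditionally on $(\delta_{ij})$, the theorem of Bandeira and van Handel \cite[Theorem~3.1]{BvH} bounds the expectation of $\|(\delta_{ij}g_{ij})\|$ by $C(\sqrt d+\sqrt{\log N})$. By Gaussian concentration, its conditional $L_q$-norm is at most $C(\sqrt d+\sqrt{\log N}+\sqrt q)$. Since $\Exp e^d\leq Ne^{2N\delta}$, we have $(\Exp d^q)^{1/q}\leq C(N\delta+\log N+q)$. Hence
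$$
\big(\Exp\|W\|^q\big)^{1/q}\leq C\big(\sqrt{N\delta}+\sqrt{\log N}+\sqrt q\big).
$$
Here $N\delta=4N(2+N/t^2)^{-C_2^2/2}\leq8\cdot2^{-C_2^2/2}\,t^2$. Take $q=c't^2$ with a small constant $c'$. Choose $C_2$ and then $C_1$ so large that $q\geq1$ and, by \eqref{eq:tlarge}, the $L_q$-norm of $\|W\|$ is at most $t/(4e)$. Then $\Prob\{\|W\|\geq t/4\}\leq e^{-c't^2}$.

Since $|F(A)-F(B)|\leq\|W\|$, this estimate and \eqref{eq:bounded} give
$$
\Prob\big\{|F(A)-\Exp F(B)|\geq t/2\big\}\leq3\exp(-ct^2/\ell).
$$
For large $C_1$ the right hand side is less than $1/2$. Thus every median of $F(A)$ is within $t/2$ of $\Exp F(B)$, and the theorem follows after decreasing $c$.\hfill$\square$

\section{Proof of Theorem~\ref{th:games} and Proposition~\ref{prop:example}}\label{sec:games}

Let $A$ be as in Theorem~\ref{th:games}. In the next two proofs, constants may depend on $D$ and $Q$. We will show that the optimal strategies have Euclidean norm $O(n^{-1/2})$, so that Theorem~\ref{th:main} applies after rescaling. The following lemma is a version of the small-ball method of Mendelson \cite{Mendelson}.

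\begin{lemma}\label{lem:spread}
There are $\varepsilon,c_0,c>0$ such that, with probability at least $1-e^{-cn}$, every $x\in\Delta_n$ with $\|x\|_2\geq1/(\varepsilon\sqrt n)$ satisfies
$$
\max_i\,(Ax)_i\geq c_0\|x\|_2\qquad\mbox{and}\qquad\|Ax\|_2\geq c_0\sqrt m\,\|x\|_2.
$$
\end{lemma}

\begin{proof}
Let $\chi(s):=\min(s_+,1)$ and $\mathcal U:=\{u:\|u\|_2=1,\ \|u\|_1\leq\varepsilon\sqrt n\}$. It is enough to show that $\sum_i\chi((Au)_i)\geq c_0m$ for all $u\in\mathcal U$, and to apply this to $u=x/\|x\|_2$.

For a unit vector $u$, the variable $\xi=(Au)_i$ has mean zero, variance one and bounded fourth moment. By H\"older's inequality, $\Exp\xi_+=\frac12\Exp|\xi|\geq2\gamma$ for a constant $\gamma\in(0,1)$. Since $\Exp\xi_+\leq\gamma+\Prob\{\xi>\gamma\}^{1/2}$, we get $\Exp\chi(\xi)\geq\gamma^3=:3c_0$. Put
$$
Z:=\sup_{u\in\mathcal U}\sum_{i=1}^m\big(\Exp\chi((Au)_i)-\chi((Au)_i)\big),\qquad V:=\frac1{\sqrt m}\sum_{i=1}^m\sigma_iA_i,
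$$
where $A_i$ are the rows of $A$ and $\sigma_i$ are independent uniform signs. Symmetrization and the contraction inequality \cite{LT} give $\Exp Z\leq2\sqrt m\,\Exp\sup_{u\in\mathcal U}\langle V,u\rangle$. For $s>0$ and $u\in\mathcal U$,
$$
\langle V,u\rangle\leq s\varepsilon\sqrt n+\Big(\sum_j(|V_j|-s)_+^2\Big)^{1/2},\qquad\mbox{and}\qquad\Exp(|V_j|-s)_+^2\leq\frac{\Exp V_j^4}{s^2}\leq\frac C{s^2}.
$$
Taking $s=\varepsilon^{-1/2}$, we obtain $\Exp Z\leq C\sqrt{\varepsilon mn}\leq c_0m$ for small $\varepsilon$. Changing one row changes $Z$ by at most $1$. The bounded differences inequality now gives $\Prob\{Z\geq2c_0m\}\leq e^{-2c_0^2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:games}]
We may assume that $n$ is large. Apply Lemma~\ref{lem:spread} to $A$ and to $-A^{\sf T}$, and use the standard bound on the norm of a subgaussian matrix \cite[Theorem~4.4.5]{Vershynin}. We get a number $R=C/\sqrt n$ and an event $\mathcal E$ of probability at least $1-Ce^{-cn}$ on which $\|A\|\leq C\sqrt n$ and
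\begin{align*}
\max_i\,(Ax)_i\geq c_0\|x\|_2,\quad\|Ax\|_2\geq c_0\sqrt m\,\|x\|_2\qquad&\mbox{for }x\in\Delta_n,\ \|x\|_2>R;\\
\min_j\,(A^{\sf T}y)_j\leq-c_0\|y\|_2\qquad&\mbox{for }y\in\Delta_m,\ \|y\|_2>R.
\end{align*}

On $\mathcal E$, let $(x,y)$ be a saddle point of the game, so that $v(A)=\max_i(Ax)_i=\min_j(A^{\sf T}y)_j$. Suppose that $\|x\|_2>R$. Then $v(A)\geq c_0\|x\|_2>0$, which forces $\|y\|_2\leq R$. With $\bar x$ the uniform probability vector, we get
$$
c_0\|x\|_2\leq v(A)\leq\langle A\bar x,y\rangle\leq\|A\|\,n^{-1/2}R\leq CR.
$$
The argument for $y$ is symmetric. Hence $\|x\|_2,\|y\|_2\leq R'$, where $R'=C'/\sqrt n$ and $C'$ is a large constant. So on $\mathcal E$, the value $v(A)$ coincides with
$$
\tilde v(A):=\min_{x\in\Delta_n\cap R'B_2^n}\ \max_{y\in\Delta_m\cap R'B_2^m}\langle Ax,y\rangle.
$$
The function $\tilde v/R'^2$ has the form \eqref{eq:saddle}. By Theorem~\ref{th:main},
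$$
\Prob\big\{|v(A)-\Exp\tilde v(A)|\geq t/n\big\}\leq2e^{-ct^2}+Ce^{-cn}.
$$
In particular, every median of $v(A)$ is within $C/n$ of $\Exp\tilde v(A)$. The estimate for $v$ follows.

Similarly, on $\mathcal E$ we have $\kappa(A)\leq\|A\bar x\|_2\leq C$. So, after increasing $C'$, every minimizer in the definition of $\kappa(A)$ lies in $R'B_2^n$. Thus $\kappa(A)$ agrees on $\mathcal E$ with $\min_{x\in\Delta_n\cap R'B_2^n}\max_{y\in B_2^m}\langle Ax,y\rangle$. This is $R'$ times a min--max function, and we conclude as before.

Finally, $v(-A^{\sf T})=-v(A)$ by the minimax theorem. For a square matrix of signs, $0$ is therefore a median of $v(A)$. Since $|v(A)|\leq1$, integrating the tail bound gives $\Exp\,v(A)^2\leq C/n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We use the classical example $G(a):=\frac12\dist(a,S)$, where $S$ is the set of $s\in\{-1,1\}^m$ with $\sum_is_i\leq0$. Then $G(a)=0$ with probability at least $1/2$, while $G(a)^2\geq\frac12\sum_ia_i$. Hence $\Var G(a)\geq c\sqrt m$.

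For (1), let $n=m+1$ and write $x=(x_1,x')\in\R\times\R^m$. Take
$$
\cX:=\Big\{\Big(\frac12,\frac s{2\sqrt m}\Big):s\in S\Big\},\qquad\psi(x,y):=-\sqrt m\,\langle x',y\rangle.
$$
The payoff at the point of $\cX$ corresponding to $s$ is $\frac12\langle a-s,y\rangle$, so the value is $G(a)$. For (2), observe that
$$
G(a)=\min_p\max_u\ \frac12\sum_{s\in S}p_s\langle u_s,a-s\rangle,
$$
where $p$ ranges over probability vectors on $S$, and $u=(u_s)_{s\in S}$ ranges over $(B_2^m)^S$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:sets}}\label{sec:main}

We use the entropy method \cite{Ledoux,BLM}, but tensorize over whole rows, and not over single entries. Within a row, \eqref{eq:key} bounds an increment by a {\it scalar} attached to the upper point times a {\it unit direction} attached to the lower point. Our task is to prove a logarithmic Sobolev inequality under this mixed condition.

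Call a random vector $X=(X_1,\dots,X_N)$ {\it admissible} if its coordinates are independent and each $X_j$ takes values in a set $\Omega_j$, with law $\mu_j$, of one of two kinds:
\begin{enumerate}
\item[(a)] $\Omega_j=\R$, and $\mu_j$ is $1$-regular;
\item[(b)] $\Omega_j$ is a finite subset of a Euclidean space, of diameter at most $2$.
\end{enumerate}
We regard $\Omega=\prod_j\Omega_j$ as a subset of the orthogonal sum $H$ of the ambient spaces. We write $\Prob(S):=\Prob\{X\in S\}$ and $\Ent(g):=\Exp g\log g-\Exp g\log\Exp g$. The core of the proof is the following statement.

\begin{prop}\label{prop:row}
Let $X$ be admissible. Let $f,\alpha:\Omega\to\R$ be Borel functions with $\Exp e^{2f(X)}<\infty$, and let $\beta$ map $\Omega$ into the unit ball of $H$. Assume that
\begin{equation}\label{eq:mixed}
f(w)-f(z)\leq\alpha(w)\,\langle\beta(z),w-z\rangle\qquad\mbox{for all }w,z\in\Omega.
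\end{equation}
Then $\Ent\big(e^{f(X)}\big)\leq C\,\Exp\big[\alpha(X)^2e^{f(X)}\big]$, where $C$ is universal.
\end{prop}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By scaling, assume $D=1$. Since $F$ is Lipschitz and the entries are subgaussian, $F(A)$ has all exponential moments. Let $\theta>0$. If $A$ and $B$ differ only in the $i$-th row, then \eqref{eq:key} reads
$$
\theta F(A)-\theta F(B)\leq\theta\,y_i(A)\,\langle x(B),A_i-B_i\rangle.
$$
So, with the other rows fixed, Proposition~\ref{prop:row} applies with $f=\theta F$, $\alpha=\theta y_i$ and $\beta=x$. Let $\Ent_i$ denote entropy with respect to the $i$-th row. By subadditivity of entropy,
\begin{equation}\label{eq:lsi}
\Ent\big(e^{\theta F(A)}\big)\leq\sum_{i=1}^m\Exp\,\Ent_i\big(e^{\theta F(A)}\big)\leq C\theta^2\,\Exp\big[\|y(A)\|_2^2\,e^{\theta F(A)}\big]\leq C\theta^2\,\Exp e^{\theta F(A)}.
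\end{equation}
Herbst's argument \cite[Chapter~5]{Ledoux} gives the required bound for $\theta>0$.

For $\theta<0$ we use columns. Exchanging $A$ and $B$ in \eqref{eq:key}, we get
$$
(-F)(A)-(-F)(B)\leq\big\langle(A-B)^{\sf T}(-y(B)),\,x(A)\big\rangle.
$$
Thus $-F$ is a min--max function of $A^{\sf T}$, and the first part applies to it. The tail bound follows by Markov's inequality, since the mean and the median then differ by at most a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
Assume that $S$ and $T$ are non-empty. For $\zeta\in\Omega$, define
$$
F(\zeta):=\max_p\min_q\sum_{\omega\in S,\ \omega'\in T}p(\omega)q(\omega')\sum_{i,j}\alpha_i(\omega)\beta_j(\omega')\,\ind_{\{\zeta_{ij}\neq\omega'_{ij}\}},
$$
where $p$ and $q$ are probability vectors on $S$ and $T$. Taking $p=\delta_\zeta$ shows that $F\geq t$ on $S$. Taking $q=\delta_\zeta$ shows that $F=0$ on $T$.

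Let $(p_\zeta,q_\zeta)$ be a saddle point. Put $\bar\alpha(\zeta):=\sum_\omega p_\zeta(\omega)\alpha(\omega)$ and $\bar\beta(\zeta):=\sum_{\omega'}q_\zeta(\omega')\beta(\omega')$; these vectors have norm at most one. Evaluating the payoffs for $\zeta$ and $\zeta'$ at $(p_\zeta,q_{\zeta'})$ gives
$$
F(\zeta)-F(\zeta')\leq\sum_{i,j}\bar\alpha_i(\zeta)\,\bar\beta_j(\zeta')\,\ind_{\{\zeta_{ij}\neq\zeta'_{ij}\}}.
$$
Identify each $\Omega_{ij}$ with an orthonormal basis of a Euclidean space. The coordinates are then of kind (b), and $\ind_{\{\zeta_{ij}\neq\zeta'_{ij}\}}=\langle-\zeta'_{ij},\zeta_{ij}-\zeta'_{ij}\rangle$. Hence $F$ satisfies \eqref{eq:mixed} in the $i$-th row with scalar $\bar\alpha_i$, and $-F$ satisfies \eqref{eq:mixed} in the $j$-th column with scalar $\bar\beta_j$. As in the previous proof, $\Exp e^{\theta(F-\Exp F)}\leq e^{C\theta^2}$ for all real $\theta$. For $\theta>0$ we obtain
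$$
e^{\theta t}\,\Prob(S)\Prob(T)\leq\Exp e^{\theta F}\,\Exp e^{-\theta F}\leq e^{2C\theta^2}.
$$
It remains to take $\theta=t/(4C)$.
\end{proof}

\bigskip

The proof of Proposition~\ref{prop:row} rests on two estimates for neighborhoods of convex hulls. The first one is known.

\begin{lemma}\label{lem:tal}
There is a universal $c_1>0$ such that for every admissible $X$ and every non-empty closed convex set $V\subset H$,
$$
\Exp\exp\big(c_1\dist(X,V)^2\big)\leq\frac1{\Prob\{X\in V\}}.
$$
\end{lemma}

\begin{proof}
A law $\mu$ has the convex property $(\tau)$ with constant $c_1$ if $\int e^{Qg}d\mu\int e^{-g}d\mu\leq1$ for all convex $g$ bounded below, where $Qg(w):=\inf_z\big(g(z)+c_1\|w-z\|_2^2\big)$. Laws of kind (a) have this property with a universal constant: this is \cite[Theorem~1.2]{GRSST} for the quadratic cost, in the dual form given in Section~4 of that paper. For laws of kind (b) the property is due to Maurey \cite{Maurey}, who also proved that it passes to products. Apply it to $g=\lambda\dist(\cdot,V)$ and let $\lambda\to\infty$.
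\end{proof}

Lemma~\ref{lem:tal} tells us when a neighborhood of a small set becomes large. We also need to know by what {\it factor} the measure grows while it is still small. We start with one coordinate. For a set $E$, write $E^r$ for its closed $r$-neighborhood, with $\emptyset^r=\emptyset$.

\begin{lemma}\label{lem:one}
Let $\mu_j$ be of kind {\rm(a)} or {\rm(b)}, let $0<q\leq1/e$, and put $r:=\sqrt{3+\log(1/q)}$. Then for every compact $E\subset\Omega_j$,
$$
\min\big(\mu_j(E),q\big)\leq6q\,\mu_j(E^r).
$$
\end{lemma}

\begin{proof}
Assume $\mu_j(E)>0$. In case (b) we have $\mu_j(E^r)=1$, because $r\geq2$.

In case (a), let $U:=U_{\mu_j}$ and $d:=\inf\{|s|:U(s)\in E\}$, so that $\mu_j(E)\leq e^{-d}$. Choose $s$ with $U(s)\in E$ and $|s|\leq d+1$. By symmetry, assume $s\geq0$. Put $u:=2+\log(1/q)$ and $w:=(s-u)_+$. The interval $[w,w+1]$ lies in $[s-u,s+u]$, so by regularity $U$ maps it into $E^r$. Also $w+1\leq\max(1,d-\log(1/q))$. Therefore
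$$
\mu_j(E^r)\geq\frac12e^{-w-1}\geq\frac12\min\Big(\frac1e,\frac{e^{-d}}q\Big)\geq\frac16\min\Big(1,\frac{\mu_j(E)}q\Big).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:growth}
There is a universal $L$ with the following property. Let $X$ be admissible, let $S\subset\Omega$ be compact, and let $r\geq L$. If $\Prob\big((\conv S)^r\big)\leq1/2$, then
$$
\Prob(S)\leq e^{-r^2/L^2}\,\Prob\big((\conv S)^r\big).
$$
\end{lemma}

\begin{proof}
Fix $0<q\leq1/100$, and put
$$
r_1:=\sqrt{3+\log(1/q)},\qquad r_2:=\sqrt{c_1^{-1}\log(4/q)},\qquad\Gamma:=(\conv S)^{r_1+r_2}.
$$
We will show that $\Prob(\Gamma)\leq1/2$ implies $\Prob(S)\leq10q\,\Prob(\Gamma)$. This suffices, since $10q\leq\sqrt q$ and $r_1+r_2\leq C\sqrt{\log(1/q)}$.

By Lemma~\ref{lem:tal} and Markov's inequality, the following holds for $X$ and for each of its subvectors:
\begin{equation}\label{eq:threequarters}
\mbox{if a compact set $S'$ has measure at least $q$, then $(\conv S')^{r_2}$ has measure at least $3/4$.}
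\end{equation}
In particular, $\Prob(S)<q$.

For $0\leq k\leq N$, let $M_k(z_1,\dots,z_k)$ be the probability that $(z_1,\dots,z_k,X_{k+1},\dots,X_N)\in S$. These functions are upper semicontinuous, and $M_k:=M_k(X_1,\dots,X_k)$ is a martingale with $M_0=\Prob(S)$ and $M_N=\ind_S(X)$. Define the random compact sets
$$
E_k:=\big\{z\in\Omega_k:\ M_k(X_1,\dots,X_{k-1},z)\geq q\big\},\qquad1\leq k\leq N.
$$
Let $\tau$ be the first $k$ such that $X_k\in E_k^{r_1}$, and $\tau:=\infty$ if there is none. Thus we stop as soon as a small change of the current coordinate {\it could} raise the martingale to level $q$.

If $\tau>k$, then $M_k<q$. In particular, $M_N=0$ when $\tau=\infty$. By optional stopping,
$$
\Prob(S)=\sum_{k=1}^N\Exp\big[M_k\ind_{\{\tau=k\}}\big].
$$
Fix values of $X_1,\dots,X_{k-1}$ for which $\tau\geq k$. Then $M_{k-1}<q$, so Lemma~\ref{lem:one} gives
$$
\int_{E_k}M_k\,d\mu_k\leq\min\big(\mu_k(E_k),M_{k-1}\big)\leq6q\,\mu_k(E_k^{r_1}).
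$$
Outside $E_k$ we have $M_k<q$. Hence $\int_{E_k^{r_1}}M_k\,d\mu_k\leq7q\,\mu_k(E_k^{r_1})$, that is, $\Exp[M_k\ind_{\{\tau=k\}}]\leq7q\,\Prob\{\tau=k\}$. Summing over $k$,
\begin{equation}\label{eq:stop}
\Prob(S)\leq7q\,\Prob\{\tau\leq N\}.
\end{equation}

Now fix values of $X_1,\dots,X_k$ for which $\tau=k$. There is $z\in E_k$ within distance $r_1$ of $X_k$. The section of $S$ over $(X_1,\dots,X_{k-1},z)$ has measure at least $q$. By \eqref{eq:threequarters}, with conditional probability at least $3/4$ the vector $(X_{k+1},\dots,X_N)$ is within $r_2$ of the convex hull of this section, and in that case $X\in\Gamma$. (For $k=N$, we have $X\in\Gamma$ directly.) Therefore $\Prob(\Gamma)\geq\frac34\Prob\{\tau\leq N\}$. Together with \eqref{eq:stop}, this gives $\Prob(S)\leq10q\,\Prob(\Gamma)$.
\end{proof}

\medskip

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Subtracting a constant from $f$, assume that $0$ is a median of $f(X)$. Put $\phi(u):=ue^u-e^u+1$, so that $\phi'(u)=ue^u$. Since $s\log s\geq s-1$ for $s=\Exp e^f$,
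$$
\Ent(e^f)\leq\Exp\phi(f)=I_++I_-,
$$
where
$$
I_+:=\int_0^\infty ue^u\,\Prob\{f\geq u\}\,du,\qquad I_-:=\int_0^\infty ue^{-u}\,\Prob\{f\leq-u\}\,du.
$$
Both integrals are finite. We bound each by comparing the levels $u$ and $u/2$.

\medskip

{\bf Step 1: levels above the median.} For $u>0$, put $r:=L\sqrt{8+2u}$ and $a(u):=u/(2r)$. Let $\sigma\in\{-1,1\}$, and let $S$ be a non-empty compact subset of $\{f\geq u,\ 0\leq\sigma\alpha\leq a(u)\}$.

Let $z\in\Omega\cap(\conv S)^r$. The affine function $w\mapsto\sigma\langle\beta(z),w-z\rangle$ is at most $r$ at some point of $\conv S$, hence at some $w\in S$. By \eqref{eq:mixed},
$$
f(z)\geq f(w)-|\alpha(w)|\,r\geq u/2.
$$
So $\Prob((\conv S)^r)\leq\Prob\{f\geq u/2\}\leq1/2$, and Lemma~\ref{lem:growth} gives $\Prob(S)\leq e^{-8-2u}\,\Prob\{f\geq u/2\}$. Taking the supremum over $S$ and adding over the two signs, we get
$$
\Prob\{f\geq u\}\leq2e^{-8-2u}\,\Prob\{f\geq u/2\}+\Prob\{f\geq u,\ |\alpha|>a(u)\}.
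$$
Multiply by $ue^u$ and integrate. The first term on the right contributes
$$
8e^{-8}\int_0^\infty se^{-2s}\,\Prob\{f\geq s\}\,ds\leq I_+/2.
$$
The condition $|\alpha|>a(u)$ means $u^2/(4+u)<8L^2\alpha^2$, and so implies $\min(u,u^2)\leq40L^2\alpha^2$. Splitting the integral at $u=1$, we find that
$$
\int_0^{f_+}ue^u\,\ind_{\{|\alpha|>a(u)\}}\,du\leq20L^2\alpha^2e^f+40L^2\alpha^2e^f.
$$
Hence $I_+\leq120L^2\,\Exp[\alpha^2e^f]$.

\medskip

{\bf Step 2: levels below the median.} Let $J:=\int_0^1u\,\Prob\{f\leq-u\}\,du$. Since $\Prob\{f\leq-1\}\leq2J$, we have $I_-\leq3J$. Define the constant $r>0$ by $e^{c_1r^2}=65$. For $0<u\leq1$, put
$$
T:=\{f\leq-u\},\qquad S:=\Big\{f>-\frac u2,\ |\alpha|\leq\frac u{2r}\Big\},\qquad W_u:=\Big\{f>-\frac u2,\ |\alpha|>\frac u{2r}\Big\}.
$$
We claim that
\begin{equation}\label{eq:goodlambda}
\Prob(T)\leq\frac18\,\Prob\{f\leq-u/2\}+2\,\Prob(W_u).
\end{equation}
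Since $\Prob(T)\leq1/2$, this is clear if $\Prob(W_u)\geq1/4$, and it is also clear if $T$ is empty. Otherwise $\Prob(S)\geq1/4$, and for all $w\in S$ and $z\in T$, \eqref{eq:mixed} gives
$$
\frac u2<\alpha(w)\,\langle\beta(z),w-z\rangle.
$$
In particular, $\alpha$ does not vanish on $S$. Split $S$ into $S_+$ and $S_-$ according to the sign of $\alpha$. For each $z\in T$, the $1$-Lipschitz affine function $w\mapsto\langle\beta(z),w-z\rangle$ is greater than $r$ on $S_+$, vanishes at $z$, and is less than $-r$ on $S_-$.

Choose a sign $\sigma$ with $\Prob(S_\sigma)\geq1/8$, and let $V$ be the closed convex hull of $S_\sigma$. By the previous paragraph, every point of $T\cup S_{-\sigma}$ is at distance at least $r$ from $V$. Subtracting $1$ from both sides of the inequality in Lemma~\ref{lem:tal}, we obtain
$$
64\,\big(\Prob(T)+\Prob(S_{-\sigma})\big)\leq\frac{\Prob\{X\notin V\}}{\Prob\{X\in V\}}\leq8\,\big(\Prob(S^c)+\Prob(S_{-\sigma})\big).
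$$
Thus $\Prob(T)\leq\frac18\Prob(S^c)=\frac18\big(\Prob\{f\leq-u/2\}+\Prob(W_u)\big)$, which proves \eqref{eq:goodlambda}.

Multiplying \eqref{eq:goodlambda} by $u$ and integrating over $(0,1]$ gives
$$
J\leq\frac J2+2\,\Exp\Big[\ind_{\{f>-1/2\}}\int_0^{2r|\alpha|}u\,du\Big]\leq\frac J2+4r^2\sqrt e\;\Exp[\alpha^2e^f].
$$
Hence $I_-\leq C\,\Exp[\alpha^2e^f]$, which completes the proof.
\end{proof}

\begin{rem}
The proof gives more than a bound in terms of the radii of $\cX$ and $\cY$. Letting $\theta\to0$ in \eqref{eq:lsi} and in its version for columns, we get
$$
\Var F(A)\leq CD^2\min\big(\Exp\|x(A)\|_2^2,\ \Exp\|y(A)\|_2^2\big).
$$
Passing from the growth of sets to a functional inequality by comparing level sets is a classical device, and growth conditions of a similar kind appear in Talagrand's treatment of penalties \cite{Tal95}. The point here is that Lemma~\ref{lem:growth} bounds the growth of a small set {\it relative} to its neighborhood. This keeps $\alpha^2$ inside the expectation in Proposition~\ref{prop:row} with no additive error, so that nothing is lost in the sum over rows.
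\end{rem}

\end{document}
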